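\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cw}{\operatorname{cw}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\CW}{\textsc{Cutwidth}}
\newcommand{\OLA}{\textsc{OLA}}

\title{The Complexity of Cutwidth in Interval Graphs and Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\CW\ asks for an ordering of the vertices of a graph in which few edges pass over any one gap. The problem can be solved in polynomial time on unit interval graphs and on threshold graphs. Its complexity on interval graphs, which contain both classes, has been an open problem.

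We prove that \CW\ is NP-complete on interval graphs. It remains so on unit interval graphs with one added universal vertex, and on trivially perfect graphs, which also settles the problem on cographs and on permutation graphs. The same reduction applies to convex bipartite graphs. We further show that \textsc{Optimal Linear Arrangement} is NP-complete on cographs. Together, these results determine the complexity of both problems on $H$-free graphs for every graph $H$.
\end{abstract}

\section{Introduction}

Many tasks in circuit design, graph drawing and network reliability require the vertices of a graph to be placed on a line so that the edges cause little congestion; see the survey~\cite{DPS}. The basic measure of this congestion is the following.

\begin{definition}[Cutwidth]
A \emph{layout} of a graph $G=(V,E)$ on $n$ vertices is a bijection $\pi:V\to\{1,\dots,n\}$. Its \emph{width} is the maximum, over all $t$, of the number of edges $uv$ with $\pi(u)\le t<\pi(v)$. The \emph{cutwidth} $\cw(G)$ is the minimum width of a layout of $G$.
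\end{definition}

The problem \CW\ asks whether $\cw(G)\le k$ for a given graph $G$ and integer $k$. Replacing the maximum over $t$ by the sum gives \textsc{Optimal Linear Arrangement} (or \OLA). Both problems are NP-complete~\cite{Gavril,GJS}. \CW\ is fixed-parameter tractable in $k$~\cite{TSB} and can be approximated within a factor of $\log^{1+o(1)}n$~\cite{BKS}. For recent work on its parameterized complexity see~\cite{JJPS}.

Exact polynomial-time algorithms for \CW\ are known for few graph classes. These include trees~\cite{Yannakakis}, unit interval graphs~\cite{YZ}, threshold graphs~\cite{HLMP}, bipartite permutation graphs~\cite{HHLN}, and joins of a clique with a disjoint union of cliques~\cite{Lilleeng}. On the other side, \CW\ is NP-complete on planar graphs of maximum degree~3 and on trees with polynomially bounded edge weights~\cite{MS}, and on split graphs~\cite{HLMP}.

Interval graphs are the natural case between these results. Heggernes, Lokshtanov, Mihai and Papadopoulos~\cite{HLMP} single them out as open. To our knowledge, the complexity of \CW\ was also unknown on cographs, permutation graphs and trivially perfect graphs. For \OLA, hardness is known on interval graphs and permutation graphs~\cite{CFHKK}, but we are not aware of such a result for cographs.

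An interval graph is a path of cliques, and this one-dimensional structure seems to leave no room for a Boolean formula. Hamm, Klobas, Mertzios and Spirakis~\cite{HKMS} overcame a similar obstacle when they proved that sliding-window temporal vertex cover is NP-hard on paths. They use \emph{time} as a second dimension. The variables stand side by side along the path, every clause receives its own time level, and truth values travel along the time axis to the clauses. Our reduction has a similar shape. In \CW, the input has no time axis but the solution does: a layout places one vertex per time-step. The task is to force every good layout to respect the time levels that we have in mind.

\medskip
\noindent\textbf{Our Contribution.}
Our main result (see Section~\ref{sec:classes}) is that \CW\ is NP-complete on interval graphs, which answers the question of~\cite{HLMP}. One reduction, developed in Section~\ref{sec:reduction}, gives hardness on each of the following classes:
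\begin{itemize}
\item unit interval graphs with one added universal vertex (Theorem~\ref{thm:unit});
\item trivially perfect graphs, and hence cographs and permutation graphs (Theorem~\ref{thm:tp});
\item convex bipartite graphs that become bipartite permutation graphs when one vertex is deleted (Theorem~\ref{thm:convex}).
\end{itemize}
The first and the third class are a single vertex away from the tractable classes of~\cite{YZ} and~\cite{HHLN}. In all three cases it is already hard to decide whether the cutwidth equals its trivial lower bound, half the maximum degree. We use a central vertex whose branches must each choose a side. This device is in the spirit of the reduction of Monien and Sudborough for weighted trees~\cite{MS}.

In Section~\ref{sec:ola} we prove that \OLA\ is NP-complete on cographs. In Section~\ref{sec:dichotomy} we combine our theorems with classical arguments to obtain a dichotomy. On $H$-free graphs, both problems are solvable in polynomial time if $H$ is an induced subgraph of $P_3$ or of $P_1+P_2$, and both are NP-complete otherwise.

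\section{Preliminaries}

All graphs are finite and simple. We write $\overline G$ for the complement of $G$, and $\delta_G(S)$ for the set of edges with exactly one endpoint in $S$. A \emph{schedule} of a vertex set is an ordering of it, and a \emph{prefix} of a schedule is the set of its first $t$ vertices, for some $t\ge0$.

We read a layout $\pi$ as a schedule of $V(G)$ with prefixes $S_0,S_1,\dots,S_n$. An edge is \emph{active at time $t$} if it belongs to $\delta_G(S_t)$. Thus $\pi$ turns $G$ into a temporal graph, and the width of $\pi$ is the size of its largest snapshot. The \emph{length} of $\pi$ is
\[
\len(G,\pi)=\sum_{t}|\delta_G(S_t)|=\sum_{uv\in E(G)}|\pi(u)-\pi(v)|,
\]
and \OLA\ asks for a layout whose length is at most a given bound. Both problems are clearly in NP. For every layout we have
\begin{equation}\label{eq:complement}
|\delta_G(S_t)|+|\delta_{\overline G}(S_t)|=t(n-t)
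\qquad\text{and}\qquad
\len(G,\pi)+\len(\overline G,\pi)=\binom{n+1}{3}.
\end{equation}

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We write $P_j$ for the path on $j$ vertices, $+$ for disjoint union, and $jH$ for $j$ disjoint copies of $H$. A vertex is \emph{universal} if it is adjacent to all other vertices.

An \emph{interval graph} is the intersection graph of intervals on the real line. It is a \emph{unit interval graph} if the intervals can be chosen of equal length. Equivalently, its vertices can be ordered so that every closed neighborhood is consecutive~\cite{Roberts}. \emph{Cographs} are the $P_4$-free graphs, and they are closed under disjoint union and complement. \emph{Trivially perfect graphs} are built from single vertices by taking disjoint unions and adding universal vertices. Every trivially perfect graph is an interval graph and a cograph, and every cograph is a permutation graph of clique-width at most~2. A bipartite graph is \emph{convex} if one side can be ordered so that the neighborhood of every vertex of the other side is consecutive. See~\cite{BLS} for these facts.

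\section{Interval Graphs}

In Section~\ref{sec:reduction} we describe the reduction and prove it correct under three conditions on the variable gadgets. In Section~\ref{sec:classes} we construct such gadgets in each of our graph classes.

\subsection{The Reduction}\label{sec:reduction}

We reduce from \textsc{Positive 2-in-4-SAT}. An instance $\phi$ has a set $X$ of variables and clauses $C_1,\dots,C_r$, each of which is a set of four distinct variables. An assignment \emph{satisfies} $\phi$ if every clause contains exactly two true variables. We assume that every variable occurs in a clause, so $|X|\le4r$.

This problem is NP-hard. Indeed, it is NP-hard to decide whether a 3-uniform hypergraph has a 2-coloring without a monochromatic edge~\cite{Lovasz}. Add a new private variable to every edge. The resulting clause can be given exactly two true variables if and only if the edge is not monochromatic.

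\subsubsection*{High-Level Description}

We construct a graph $G_\phi$ and an integer $k$ as follows.
\begin{itemize}
\item A \emph{center} $z$ has degree $2k$. In a layout of width $k$, no edge can pass over $z$.
\item Every variable $x$ corresponds to a connected component $A_x$ of $G_\phi-z$. This component lies entirely before or entirely after $z$, and its side is the truth value of $x$.
\item Every clause $C_i$ corresponds to four copies of a graph $Q_i$, one in the component of each of its variables. We call these graphs \emph{hills}.
\end{itemize}
The number of active edges at $z$ grows as we move from either end of the layout towards $z$. A high hill must therefore be crossed close to an end. We choose the heights to decrease with $i$, so that each clause has its own time level, with room for two hills on each side. Figure~\ref{fig:array} shows the resulting array. The size of a snapshot is a sum over all columns, so, unlike in~\cite{HKMS}, the formula need not be planar.

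\begin{figure}[h]
\centering
\begin{tabular}{l|cccccc}
time $\downarrow$ & $A_{x_1}$ & $A_{x_2}$ & $A_{x_3}$ & $A_{x_4}$ & $A_{x_5}$ & $A_{x_6}$\\ \hline
level 1 & $Q_1$ & $Q_1$ & & & & \\
level 2 & $Q_2$ & & & & $Q_2$ & \\
level 3 & & $Q_3$ & & & $Q_3$ & \\ \hline
center & \multicolumn{6}{c}{$z$}\\ \hline
level 3 & & & & $Q_3$ & & $Q_3$\\
level 2 & & & $Q_2$ & & & $Q_2$\\
level 1 & & & $Q_1$ & $Q_1$ & &
\end{tabular}
\caption{The intended layout for $C_1=\{x_1,x_2,x_3,x_4\}$, $C_2=\{x_1,x_3,x_5,x_6\}$ and $C_3=\{x_2,x_4,x_5,x_6\}$, when $x_1,x_2,x_5$ are the true variables.}
\label{fig:array}
\end{figure}

\subsubsection*{Center Gadget}

Let $A$ be a graph, let $Z\subseteq V(A)$, and let $k$ be an integer with $|Z|\le2k$. The graph $G(A,Z,k)$ is obtained from $A$ by adding a vertex $z$ adjacent to all vertices of $Z$, and $2k-|Z|$ \emph{pendant vertices} adjacent only to $z$. So $z$ has degree $2k$. The \emph{load} of a set $S\subseteq V(A)$ is the number of edges of $G(A,Z,k)$ that leave it:
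\[
\load(S)=|S\cap Z|+|\delta_A(S)|.
\]
A schedule is \emph{feasible} if each of its prefixes has load at most $k$.

\begin{lemma}\label{lem:center}
The graph $G=G(A,Z,k)$ has cutwidth at most $k$ if and only if $V(A)$ can be partitioned into sets $L$ and $R$, with no edge between them, that both have a feasible schedule.
\end{lemma}

\begin{proof}
($\Rightarrow$): Take a layout of width at most $k$. Let $L'$ and $R'$ be the sets of vertices before and after $z$, and let $e$ be the number of edges between them. The two gaps next to $z$ give
\[
2k\ \ge\ |\delta_G(L')|+|\delta_G(R')|\ =\ 2k+2e,
\]
so $e=0$. Put $L=L'\cap V(A)$ and $R=R'\cap V(A)$. Schedule $L$ in the order of the layout, and $R$ in the reverse order. Every set $S$ that avoids $z$ satisfies $\load(S\cap V(A))\le|\delta_G(S)|$. Hence both schedules are feasible.

($\Leftarrow$): We have $|L\cap Z|=\load(L)\le k$, and likewise $|R\cap Z|\le k$. Place the schedule of $L$, then $k-|L\cap Z|$ pendant vertices, then $z$, then the other $k-|R\cap Z|$ pendant vertices, and finally the reversed schedule of $R$. Before $z$, the number of active edges is at most $k$ while $L$ is placed, and then rises from $|L\cap Z|$ to $k$. The other side is symmetric.
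\end{proof}

\subsubsection*{Hills}

Let $Q$ be a graph with non-negative integer vertex weights $\omega$. The weight of a vertex will count its edges towards the middle of the layout. For any vertex set $S$, let
\[
g_Q(S)=\omega(S\cap V(Q))+|\delta_Q(S\cap V(Q))|.
\]

\begin{definition}[Hill]
The weighted graph $Q$ is a \emph{hill} of \emph{mass} $\mu=\omega(V(Q))$ and \emph{overshoot} $\eta\ge0$ if the following hold.
\begin{enumerate}
\item[(i)] Some schedule of $V(Q)$ has $g_Q(S)\le\mu+\eta$ for all its prefixes $S$.
\item[(ii)] Every schedule of $V(Q)$ has a prefix $S$, called its \emph{summit}, such that $g_Q(S)\ge\mu+\eta$ and $g_Q(S')\ge\mu$ for all longer prefixes $S'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:clique}
Let $a\ge1$ and $q\ge0$. The clique on $2q+a$ vertices, each of weight $a$, is a hill of mass $a(2q+a)$ and overshoot $q^2$.
\end{lemma}

\begin{proof}
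A set $S$ of $j$ vertices has
\[
g_Q(S)=aj+j(2q+a-j)=(q+a)^2-(j-q-a)^2,
\]
and $(q+a)^2=a(2q+a)+q^2$. This proves (i). For (ii), take the prefix with $j=q+a$. Every longer prefix has $0<j-q-a\le q$, and so its value is at least $a(2q+a)$.
\end{proof}

\begin{lemma}\label{lem:biclique}
Let $q\ge0$ and let $b\ge2$ be even. The complete bipartite graph with $2q+1$ vertices of weight $0$ on one side and $b$ vertices of weight $1$ on the other is a hill of mass $b$ and overshoot $qb$.
\end{lemma}

\begin{proof}
A set $S$ with $s$ vertices of weight $0$ and $t$ vertices of weight $1$ has
\[
g_Q(S)=s(b-t)+t(2q+2-s).
\]
For (i), first place $b/2$ vertices of weight $1$, then all vertices of weight $0$, and then the rest. The value rises to $(q+1)b$ in the first phase, is constant in the second, and does not increase in the third.

For (ii), take the first prefix with $s=q+1$. Its value is $(q+1)b$ for every $t$. Every longer prefix has $q+1\le s\le2q+1$, so its value is at least $(b-t)+t=b$.
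\end{proof}

\subsubsection*{Clause Gadget}

Let $Q_1,\dots,Q_r$ be hills with masses $\mu_i$ and overshoots $\eta_i$. The gadget of clause $C_i$ consists of four copies of $Q_i$. We define the \emph{height of level $i$} as
\[
h_i=2(\mu_1+\dots+\mu_i)+\eta_i.
\]
The sequence of hills is \emph{calibrated} if $\eta_1\ge\dots\ge\eta_r$ and
\begin{equation}\label{eq:calibrated}
h_1\ \ge\ h_i\ >\ h_1+8r-\mu_i\qquad\text{for all } i.
\end{equation}
In words, all levels have nearly the same height, and one more hill on any level would exceed that height by a clear margin. For a family of vertex-disjoint copies of hills, we write $g(S)$ for the sum of $g_Q(S)$ over all copies $Q$ in the family.

\begin{lemma}\label{lem:levels}
Consider a family of vertex-disjoint copies of calibrated hills $Q_1,\dots,Q_r$.
\begin{enumerate}
\item[(a)] If it has exactly two copies of every $Q_i$, then some schedule of its vertices has $g(S)\le h_1$ for all prefixes $S$.
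\item[(b)] If, for some $i$, it has two copies of every $Q_j$ with $j<i$ and at least three copies of $Q_i$, then every schedule of its vertices has a prefix $S$ with $g(S)>h_1+8r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Place the copies one after another, by increasing index, each according to~(i). A finished copy contributes its mass, and an untouched copy contributes $0$. While a copy of $Q_i$ is being placed, we therefore have
\[
g(S)\le2(\mu_1+\dots+\mu_{i-1})+\mu_i+(\mu_i+\eta_i)=h_i\le h_1.
\]

(b) Choose two copies of every $Q_j$ with $j<i$ and three copies of $Q_i$. The given schedule induces a schedule of each chosen copy, and we fix a summit for each. Let $S$ be the first prefix at which all chosen copies have reached their summits. By~(ii), each of them contributes at least its mass to $g(S)$. The last one to arrive is exactly at its summit. It also contributes its overshoot, which is at least $\eta_i$. All other copies contribute at least $0$. Hence $g(S)\ge h_i+\mu_i>h_1+8r$ by~\eqref{eq:calibrated}.
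\end{proof}

\begin{lemma}\label{lem:calibration}
Each of the following sequences is calibrated.
\begin{enumerate}
\item[(a)] The cliques of Lemma~\ref{lem:clique}, for fixed $a\in\{1,2\}$ and $q_i=5r+2a(r-i)$.
\item[(b)] The bipartite graphs of Lemma~\ref{lem:biclique}, for $b=8r+2$ and $q_i=2(r-i)$.
\end{enumerate}
In both cases every hill has $O(r)$ vertices, and $h_1=O(r^2)$.
\end{lemma}

\begin{proof}
The overshoots decrease in both cases, and the size bounds are immediate. In case~(a) we have $q_i=q_{i+1}+2a$, and so
\[
h_{i+1}-h_i=2a(2q_{i+1}+a)+q_{i+1}^2-(q_{i+1}+2a)^2=-2a^2.
\]
Thus $h_i\le h_1$ and $h_1-h_i+8r<2a^2r+8r\le10ar<\mu_i$. In case~(b) we have $h_i=2ib+2(r-i)b=2rb$ for every $i$, and $\mu_i=b>8r$.
\end{proof}

\subsubsection*{Variable Gadget}

The gadget of a variable ties its hills together, so that they all lie on the same side of the center. It must do so without changing the load by much.

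\begin{definition}[Realization]
A \emph{realization} of $\phi$ with the hills $Q_1,\dots,Q_r$ is a graph $A$ together with a set $Z\subseteq V(A)$ such that the following hold.
\begin{enumerate}
\item[(R1)] The graph $A$ has one connected component $A_x$ for each variable $x$. It contains one designated copy of $Q_i$ for each clause $C_i$ with $x\in C_i$. These copies are vertex-disjoint, and $g$ denotes the sum over all of them.
\item[(R2)] Every set $S\subseteq V(A)$ satisfies $\load(S)\ge g(S)$.
\item[(R3)] Let $U$ be a union of components of $A$. Every schedule of the vertices of the copies in $U$ can be continued to a schedule of $U$ in which all prefixes $S$ satisfy $\load(S)\le g(S)+8r$.
\end{enumerate}
\end{definition}

\subsubsection*{Creating the Graph $G_\phi$}

Given a realization $(A,Z)$ with calibrated hills, we set
\[
k=h_1+8r\qquad\text{and}\qquad G_\phi=G(A,Z,k).
\]
This graph is well defined, because (R3) with $U=V(A)$ gives
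\[
|Z|=\load(V(A))\le4(\mu_1+\dots+\mu_r)+8r\le2h_r+8r\le2k.
\]
We can now prove both directions of the reduction.

\begin{lemma}\label{lem:main}
The formula $\phi$ is satisfiable if and only if $\cw(G_\phi)\le k$.
\end{lemma}

\begin{proof}
($\Rightarrow$): Let $L$ and $R$ be the unions of the components $A_x$ of the true and of the false variables, respectively. Each of them contains exactly two copies of every $Q_i$. Schedule the copies in $L$ as in Lemma~\ref{lem:levels}(a), and continue as in (R3). The vertices added in the continuation do not change $g$. Hence every prefix has load at most $h_1+8r=k$. The same holds for $R$, and Lemma~\ref{lem:center} gives $\cw(G_\phi)\le k$.

($\Leftarrow$): Take the sets $L,R$ and their feasible schedules from Lemma~\ref{lem:center}. Each $A_x$ is connected, so it lies in $L$ or in $R$. Set $x$ to true in the first case and to false in the second.

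Suppose that some clause does not have exactly two true variables, and let $C_i$ be the first such clause. Then one of $L$ and $R$ contains at least three copies of $Q_i$, and it contains two copies of every $Q_j$ with $j<i$. By Lemma~\ref{lem:levels}(b) and (R2), its schedule has a prefix $S$ with $\load(S)\ge g(S)>k$. This contradicts feasibility.
\end{proof}

\subsection{Hardness on Three Graph Classes}\label{sec:classes}

It remains to construct realizations. Each of those below gives a graph $G_\phi$ with $O(r^2)$ vertices that can be computed in polynomial time. We begin with variable gadgets that are paths of cliques.

\begin{theorem}\label{thm:unit}
\CW\ is NP-complete on interval graphs, even on those obtained from a unit interval graph by adding one universal vertex.
\end{theorem}

\begin{proof}
Use the cliques of Lemma~\ref{lem:calibration}(a) with $a=1$. To obtain $A_x$, write the cliques of $x$ in a row, and join the last vertex of each clique to the first vertex of the next. Let $Z=V(A)$. Then (R1) holds.

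Every vertex has weight $1$ and lies in $Z$. Hence $\load(S)-g(S)$ is the number of joining edges in $\delta_A(S)$. There are fewer than $4r$ joining edges, so (R2) and (R3) hold, and Lemma~\ref{lem:main} applies.

The center $z$ is universal in $G_\phi$. Write the rows one after another, followed by the pendant vertices. In this order every closed neighborhood of $G_\phi-z$ is consecutive, so $G_\phi-z$ is a unit interval graph. One more interval, covering all others, represents $z$.
\end{proof}

The joining edges create induced copies of $P_4$. To avoid them, we tie the cliques of a variable together by a vertex that is adjacent to all of them. Its edges are too many to be ignored, so we count them in the weights.

\begin{theorem}\label{thm:tp}
\CW\ is NP-complete on trivially perfect graphs.
\end{theorem}

\begin{proof}
Use the cliques of Lemma~\ref{lem:calibration}(a) with $a=2$. For a variable $x$, let $M_x$ be the total number of vertices in its cliques. The graph $A_x$ consists of these cliques, $M_x$ further vertices called \emph{fillers}, and a \emph{hub} $u_x$ adjacent to all these $2M_x$ vertices. There are no other edges. Let $Z=V(A)$. Then (R1) holds. The graph $G_\phi$ arises from cliques and single vertices by taking disjoint unions and adding the universal vertices $u_x$ and $z$. So it is trivially perfect.

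Both $\load$ and $g$ are sums over the components, so it suffices to check (R2) for $S\subseteq V(A_x)$. Let $j\le M_x$ be the number of clique vertices in $S$, and let $c$ be the number of clique edges in $\delta_A(S)$. Then $g(S)=2j+c$. There are two cases.
\begin{itemize}
\item If $u_x\notin S$, then each vertex of $S$ has an edge to $z$ and an edge to $u_x$. Hence $\load(S)=2|S|+c\ge g(S)$, with equality if $S$ contains no filler.
\item If $u_x\in S$, then each of the other $2M_x$ vertices of $A_x$ accounts for exactly one more edge: its edge to $z$ if it is in $S$, and its edge to $u_x$ otherwise. Together with the edge $u_xz$ this gives $\load(S)=2M_x+1+c>g(S)$.
\end{itemize}

For (R3), continue the given schedule by placing, for each component in turn, its hub and then its fillers. Until its hub is placed, a component contributes the same amount to $\load$ and to $g$. From then on $j=M_x$, so it contributes exactly one more to $\load$. Thus $\load(S)\le g(S)+|X|\le g(S)+4r$ for all prefixes $S$, and Lemma~\ref{lem:main} applies.
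\end{proof}

\begin{corollary}\label{cor:cographs}
\CW\ is NP-complete on cographs, on permutation graphs, and on graphs of clique-width at most~$2$.
\end{corollary}

Replacing the cliques by complete bipartite graphs gives a bipartite version of Theorem~\ref{thm:unit}.

\begin{theorem}\label{thm:convex}
\CW\ is NP-complete on convex bipartite graphs, even on those that become bipartite permutation graphs when one vertex is deleted.
\end{theorem}

\begin{proof}
Use the hills of Lemma~\ref{lem:calibration}(b), and let $Z$ be the set of all vertices of weight $1$. To obtain $A_x$, write the weight-$1$ vertices of the hills of $x$ in a row, hill by hill. For every two consecutive hills, add a new vertex adjacent to the last weight-$1$ vertex of the first hill and the first weight-$1$ vertex of the second. Then (R1) holds. The difference $\load(S)-g(S)$ is the number of new edges in $\delta_A(S)$, and there are fewer than $8r$ new edges. So (R2) and (R3) hold, and Lemma~\ref{lem:main} applies.

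The graph $G_\phi$ is bipartite, and one side is the neighborhood of $z$. Order this side by writing the rows one after another, followed by the pendant vertices. Every vertex of the other side then has a consecutive neighborhood, so $G_\phi$ is convex. After $z$ is deleted, none of these neighborhoods properly contains another. This ordering therefore has the adjacency and enclosure properties, which characterize bipartite permutation graphs~\cite{SBS}.
\end{proof}

\section{Graphs with a Forbidden Induced Subgraph}

Corollary~\ref{cor:cographs} concerns $P_4$-free graphs. In this section we prove the same for \OLA, and then classify both problems for every forbidden induced subgraph.

\subsection{Optimal Linear Arrangement on Cographs}\label{sec:ola}

We again force a structure on the time axis. Now it consists of evenly spaced \emph{markers}, over which no clique may extend.

\begin{theorem}\label{thm:ola}
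\OLA\ is NP-complete on cographs.
\end{theorem}

\begin{proof}
We are given positive integers $a_1,\dots,a_m$ in unary, with sum $N=pB$. The question is whether they can be split into $p$ groups, each of sum $B$. This problem contains \textsc{3-Partition} and is therefore NP-hard~\cite{GJ}. We may assume that $p$ is even, since otherwise we can add the number $B$ and increase $p$ by one.

Let $C$ be the disjoint union of cliques of sizes $a_1,\dots,a_m$. Let $M$ be the disjoint union of one isolated vertex and the complete bipartite graphs $K_{s,s}$ for $s=2B,4B,\dots,(p-2)B$. The vertices of $M$ are the markers. The graph $F=\overline C+M$ is a cograph of polynomial size, and so is $\overline F$. By~\eqref{eq:complement}, minimizing $\len(\overline F,\pi)$ is the same as maximizing $\len(F,\pi)$.

Let $F^*=K_N+M$ be obtained from $F$ by adding the edges of $C$. For every layout $\pi$ of $F$,
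\begin{equation}\label{eq:split}
\len(F,\pi)=\len(F^*,\pi)-\len(C,\pi),
\end{equation}
where the edges of $C$ are measured in $\pi$. We bound the two terms separately.

\emph{The second term.} Put $\Lambda=\sum_i\binom{a_i+1}{3}$. Then $\len(C,\pi)\ge\Lambda$, with equality if and only if every clique of $C$ occupies consecutive positions of $\pi$.

\emph{The first term.} The \emph{gain} of a vertex is its number of later neighbors in $F^*$ minus its number of earlier neighbors. So $|\delta_{F^*}(S_t)|$ is the sum of the first $t$ gains. We give each component of $F^*$ a list of numbers:
\begin{itemize}
\item $K_N$ gets $N-1,N-3,\dots,1-N$;
\item $K_{s,s}$ gets $s$ copies of $s$ and $s$ copies of $-s$;
\item the isolated vertex gets $0$.
\end{itemize}
In each component, the number of edges leaving a set of $j$ vertices is at most the sum of the $j$ largest numbers in its list. Indeed, this sum is $j(N-j)$ for $K_N$, and $s\min\{j,2s-j\}$ for $K_{s,s}$.

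Let $\Gamma$ be the union of all lists, sorted in non-increasing order. Then $|\delta_{F^*}(S_t)|$ is at most the sum of the first $t$ entries of $\Gamma$. Let $D$ be the total of these bounds over all $t$. It follows that $\len(F^*,\pi)\le D$, with equality if and only if the sequence of gains is $\Gamma$.

Since $N$ is even, the vertices of $C$ have odd gains in every layout, while the markers have even gains. The even entries of $\Gamma$ take exactly the values $2jB$ with $|j|<p/2$. An entry $2jB$ is preceded by exactly $(p/2-j)B$ odd entries. Hence, if $\len(F^*,\pi)=D$, then for every $i=1,\dots,p-1$ a marker lies between the $iB$-th and the $(iB+1)$-th vertex of $C$.

\emph{Both directions.} We claim that the numbers can be split as required if and only if some layout has $\len(F,\pi)\ge D-\Lambda$.

If such a layout exists, then both bounds are tight by~\eqref{eq:split}. The markers cut the vertices of $C$ into $p$ groups of size $B$. No clique meets two groups, because every clique is consecutive. This gives the required split.

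Conversely, given a split, write the cliques one after another, group by group. Insert the isolated vertex after group $p/2$. Insert one side of $K_{2jB,2jB}$ after group $p/2-j$, and its other side after group $p/2+j$. The sequence of gains is then $\Gamma$, and all cliques are consecutive. So $\len(F,\pi)=D-\Lambda$.
\end{proof}

\subsection{A Dichotomy}\label{sec:dichotomy}

The two remaining ingredients are standard, and we include their short proofs. The first gives the tractable cases.

\begin{observation}\label{obs:easy}
\CW\ and \OLA\ can be solved in polynomial time on $P_3$-free graphs and on $(P_1+P_2)$-free graphs.
\end{observation}

\begin{proof}
A $P_3$-free graph is a disjoint union of cliques, and placing the cliques one after another is optimal for both problems.

A $(P_1+P_2)$-free graph is complete multipartite, say with parts of sizes $n_i$. A set of $t$ vertices, with $t_i$ of them in part $i$, is left by $t(n-t)-\sum_it_i(n_i-t_i)$ edges. The $j$-th vertex taken from part $i$ adds $n_i-2j+1$ to the sum, and this increment decreases with $j$. Order the vertices by non-increasing increment. Every prefix then minimizes the number of leaving edges among all sets of its size.
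\end{proof}

The second ingredient is the classical reduction from \textsc{Max-Cut}~\cite{Gavril,GJS}, applied to graphs without short cycles.

\begin{lemma}\label{lem:classical}
\CW\ and \OLA\ are NP-complete on graphs that are both $3P_1$-free and $2P_2$-free.
\end{lemma}

\begin{proof}
Subdividing an edge twice increases the maximum cut by exactly~2. So \textsc{Max-Cut}, which is NP-hard~\cite{GJS}, remains so on graphs without cycles of length 3 or 4. Let $F$ be such a graph, with $n$ vertices and a maximum cut of size $c\le n^2$. Put $N=2n^3+6n$, and obtain $F'$ by adding $m=N-n$ isolated vertices to $F$. The graph $G=\overline{F'}$ is $3P_1$-free and $2P_2$-free. Let $\pi$ place one side of a maximum cut of $F$, then the isolated vertices, and then the other side.

By~\eqref{eq:complement}, every layout of $G$ has at least $N^2/4-c$ active edges at time $N/2$. In $\pi$ there are $t(N-t)-c\le N^2/4-c$ active edges if $n\le t\le N-n$. At all other times there are at most $nN\le N^2/4-n^2$. Hence $\cw(G)=N^2/4-c$.

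Moreover, $\len(F',\pi)\ge mc$, while every layout of $F'$ has length at most $Nc<m(c+1)$. So, for every integer $c'$, we have $c\ge c'$ if and only if $G$ has a layout of length at most $\binom{N+1}{3}-mc'$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph. If $H$ is an induced subgraph of $P_3$ or of $P_1+P_2$, then \CW\ and \OLA\ are solvable in polynomial time on $H$-free graphs. Otherwise both problems are NP-complete on $H$-free graphs.
\end{theorem}

\begin{proof}
The first statement follows from Observation~\ref{obs:easy}. For the second we distinguish four cases.
\begin{itemize}
\item If $H$ contains a triangle, then all bipartite graphs are $H$-free. On these, \CW\ is NP-complete by Theorem~\ref{thm:convex}, and \OLA\ by~\cite{ES} (see~\cite[problem GT42]{GJ}).
\item If $H$ contains an induced cycle of length at least 4, then all interval graphs are $H$-free. On these, \CW\ is NP-complete by Theorem~\ref{thm:unit}, and \OLA\ by~\cite{CFHKK}.
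\item If $H$ contains an induced $3P_1$ or $2P_2$, then Lemma~\ref{lem:classical} applies.
\item If $H$ contains an induced $P_4$, then Corollary~\ref{cor:cographs} and Theorem~\ref{thm:ola} apply.
\end{itemize}
Suppose that none of these cases occurs. Then $H$ is a forest with no three independent vertices, so it has at most four vertices. The only such forests on four vertices are $2P_2$ and $P_4$, which are excluded. Hence $H$ is one of $P_1$, $2P_1$, $P_2$, $P_3$ and $P_1+P_2$, and each of these is an induced subgraph of $P_3$ or of $P_1+P_2$.
\end{proof}

\section{Conclusion}

We proved that \CW\ is NP-complete on interval graphs, by using the positions of a layout as a time axis on which every clause has its own level. One additional vertex is enough to make the problem hard on unit interval graphs and on bipartite permutation graphs. Both \CW\ and \OLA\ are also NP-complete on cographs, which completes their classification on $H$-free graphs.

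Our reduction gives no constant-factor gap, so it leaves open whether \CW\ has a polynomial-time approximation scheme on interval graphs. Our constructions also do not cover \CW\ on biconvex graphs or \OLA\ on trivially perfect graphs.

\end{document}
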